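\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\partial}
\renewcommand{\arraystretch}{1.35}
\allowdisplaybreaks

\begin{document}

\title{All potentialisations and multi-potentialisations of a class of fully-nonlinear symmetry-integrable evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}: Euler and Euler listed the potentialisations of four families of fully-nonlinear third-order evolution equations that come from integrating factors of order at most four with no explicit dependence on $x$ or $t$. They left the list of multi-potentialisations incomplete. We remove these restrictions. For any fully-nonlinear equation of order $n$ we show that only integrating factors of order at most $2n$ can give a potentialisation, and that its order is at most $n/2+1$. For the four families we find every conserved density that gives a potentialisation, and every equation that occurs in a chain of multi-potentialisations of any length.

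\section{Introduction}

We write $u_j$ for the $j$th $x$-derivative of $u$, and $S=u_3/u_1-\frac32(u_2/u_1)^2$ for the Schwarzian derivative. Our subject is the following class.

\begin{proposition}[\cite{EE22}]\label{P1}
Let $(\alpha,\beta)\ne(0,0)$, $(\lambda_1,\lambda_2)\neq(0,0)$ and $b$ be constants, and let $(\alpha u_1+\beta)Q^{(5)}+5\alpha Q^{(4)}=0$. Then these equations are symmetry-integrable:
\begin{align*}
&\text{\bf Case I:} && u_t=\frac{u_2^6}{(\alpha u_1+\beta)^3u_3^2}+Q(u_1),\\
&\text{\bf Case II:} && u_t=\frac{u_2^3(\lambda_1+\lambda_2u_2)^3}{u_3^2},\\
&\text{\bf Case III:} && u_t=\frac{(\alpha u_1+\beta)^{11}}{[(\alpha u_1+\beta)u_3-3\alpha u_2^2]^2},\\
&\text{\bf Case IV:} && u_t=\frac{u_1}{(b-S)^2}.
\end{align*}
\end{proposition}

The problem of finding all their potentialisations was posed in \cite{EE22}. In \cite{EE24}, Euler and Euler introduced higher-order potentialisations. They treated the integrating factors of order at most four that do not depend explicitly on $x$ and $t$, together with one sixth-order factor for Case I, and chose one density for each factor. They also gave several chains of multi-potentialisations, with no claim of completeness. Their later articles \cite{EE24b,EE25} link some potential equations to second-order equations and treat other fully-nonlinear equations. We know of no complete classification.

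Here we allow integrating factors of any order, explicit dependence on $x$ and $t$, and every density of a given conservation law. There are three results.
\begin{enumerate}
\item Proposition \ref{P2} bounds the orders of the integrating factor and of the potentialisation for every fully-nonlinear equation.
\item Theorem \ref{T1} lists all potentialisations of Cases I--IV. The list contains families that depend on an arbitrary solution of a linear third-order equation, and potentialisations from sixth-order integrating factors. There is exactly one potentialisation of order two and none of higher order.
\item Theorem \ref{T2} lists all equations in all chains of multi-potentialisations. Each can be reached in at most three steps, and no chain contains a second fully-nonlinear equation.
\end{enumerate}

Several of our tools are classical. Differential substitutions preserve the separant, and invariants of symmetry groups give such substitutions; see \cite{Sok,MS} for the general theory. Estimates for the order of conserved densities are discussed in \cite{PS}. Describing coverings by Lie algebras and their subalgebras is an idea of \cite{WE}, developed in \cite{Igonin}. We prove the versions that we need.

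Section 2 sets up the method. Section 3 classifies the potentialisations and Section 4 the multi-potentialisations. Section 5 contains concluding remarks.

\section{A method based on the separant}

\noindent
{\bf On the notation:} Functions are analytic in $t$, $x$ and finitely many $u_j$. Constants are complex, and all statements are local near a generic point. The order of a function is the largest $j$ for which it depends on $u_j$. The total derivatives on
\begin{gather}\label{ev}
u_t=F(t,x,u,u_1,\dots,u_n),\qquad n\ge2,
\end{gather}
are $D=D_x$ and $D_t$, and $\sim$ means equality modulo the image of $D$. We often use the fact that an element of this image is either a function of $t,x$, or has order $j\geq1$ and is linear in $u_j$.

\medskip

A conserved density $\rho$ with flux $\sigma$ satisfies $D_t\rho=D\sigma$. In the notation of \cite{EE24}, $\Phi^t=\rho$ and $\Phi^x=-\sigma$. The integrating factor is $\Lambda=\delta\rho/\delta u$, and $\rho$ is {\it trivial} if $\rho\sim0$, that is, if $\Lambda=0$. Densities are listed modulo functions of $t,x$.

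For $\phi$ of order $k\ge0$, let $\A(\phi)$ consist of the functions of $t,x,\phi,D\phi,\dots$. Each of its elements is a function of $t,x$ or has order at least $k$. We call $\phi$ {\it closed} if $D_t\phi\in\A(\phi)$. Then $\phi$ satisfies an evolution equation, which we call a {\it quotient} of (\ref{ev}). The definition of \cite{EE24}, with explicit $t$ allowed, now reads as follows.

\medskip\noindent
{\bf Definition:} {\it A conserved density $\rho$ gives a potentialisation of order zero if $\sigma\in\A(\rho)$. The potential equation is then $v_t=\sigma$, where $v_x=\rho$. It gives a potentialisation of order $p\ge1$ if $D^{p-1}\rho$ is closed. The potential equation is then the quotient for $D^{p-1}\rho$.}

\medskip

Order zero implies order one. We call the order of the separant $F_{u_n}$ the {\it level} of (\ref{ev}). The equation is fully nonlinear if its level is $n$.

\begin{proposition}\label{P2}
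\begin{itemize}
\item[a)] Let (\ref{ev}) have level $s\geq0$ and let $\phi$ be closed of order $k$. Then $F_{u_n}\in\A(\phi)$ and $k\le s$. The quotient has the same separant and has level $s-k$.
\item[b)] If (\ref{ev}) is fully nonlinear, every nontrivial density has order $m\ge n/2$. If this density gives a potentialisation of order $p$, then
\[
m+\max(p-1,0)\le n .
\]
Hence $p\le n/2+1$, and the integrating factor has order at most $2n$.
\end{itemize}
\end{proposition}

\begin{proof}
a) By counting orders, $D_t\phi=G(t,x,\phi,\dots,D^n\phi)$. Differentiation with respect to $u_{k+n}$ shows that $F_{u_n}$ is the derivative of $G$ in its last argument.

b) We have $D_t\rho\sim\rho_t+\Lambda F$, where $\Lambda$ has order at most $2m$. If $2m<n$ and $\Lambda\neq0$, this expression has order $n$ and is nonlinear in $u_n$, so it is not a total derivative. For the upper bound, apply a) to $D^{\max(p-1,0)}\rho$.
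\end{proof}

\begin{proposition}\label{P3}
Let $\g$ be a $d$-dimensional Lie algebra of prolonged point symmetries $\eta(t,x,u)\p_u$ of (\ref{ev}), with $d$-dimensional orbits. Let its invariants form $\A(\phi_0)$, where $\phi_0$ has order $d$. Let $\phi$ be closed of order $k$, with $\phi_0\in\A(\phi)$.
\begin{itemize}
\item[a)] $\A(\phi)$ consists of the invariants of a $k$-dimensional subalgebra $\h\subset\g$.
\item[b)] Let $\rho\in\A(\phi)$ be a conserved density of (\ref{ev}). Then there are functions $c_i(t)$, and functions $h_i$ of order less than $k$ with $Dh_i,D_th_i\in\A(\phi)$, such that the flux of $\rho-\sum c_i(t)Dh_i$ lies in $\A(\phi)$.
\end{itemize}
\end{proposition}

\begin{proof}
a) The vector fields that annihilate $\A(\phi)$ form an involutive distribution $\Delta$ of rank $k$. It lies in the distribution spanned by a basis $X_1,\dots,X_d$ of $\g$. After renumbering, $\Delta$ has a basis $Y_i=X_i+\sum_{j>k}c_{ij}X_j$, $i\le k$.

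Since $D$ preserves $\A(\phi)$, the field $[D,Y_i]=\sum_{j>k}(Dc_{ij})X_j$ lies in $\Delta$. It has no component along $X_1,\dots,X_k$, so it vanishes. The same holds for $D_t$. Thus the $c_{ij}$ are constants, and by involutivity the $Y_i$ span a subalgebra.

b) For $X\in\h$ we have $D(X\sigma)=D_t(X\rho)=0$. Hence $X\sigma$ is a function of $t$, and it vanishes for $X\in[\h,\h]$. Let $\chi_i$ be a basis of the linear forms on $\h$ that vanish on $[\h,\h]$, and write $X\sigma=\sum c_i'(t)\chi_i(X)$.

The algebra $\h$ acts locally simply transitively on $(u,\dots,u_{k-1})$. Each $\chi_i$ is therefore a closed one-form in these variables, and $\chi_i(X)=Xh_i$ for some $h_i$ of order less than $k$. The functions $Dh_i$ and $D_th_i$ are $\h$-invariant, and so is the flux $\sigma-\sum(c_i'h_i+c_iD_th_i)$.
\end{proof}

\begin{proposition}\label{P4}
Let $r\in\A(\phi)$ have order $s$, and put $r_j=D^jr$. If an element of $\A(\phi)$ is a polynomial in $r^{\pm1},r_1,r_2,\dots$ with coefficients of order less than $s$, then these coefficients lie in $\A(\phi)$.
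\end{proposition}

\begin{proof}
$\A(\phi)$ consists of the functions of $t$, $x$, the $D^j\phi$ of order less than $s$, and $r,r_1,\dots$. Expand the element in the last group of variables.
\end{proof}

Most of our calculations rest on one identity for the level-one equations
\begin{gather}\label{L1}
w_t=D^2q^2+k_1Dq^2+k_2Dq+k_3q^2+k_4q+k_5,\qquad q=\frac1r,\quad r=w_x-a,
\end{gather}
where $a$ and the $k_i$ are functions of $(t,x,w)$. On such functions $D=\nabla+r\p_w$, with $\nabla=\p_x+a\p_w$. For $f=f(t,x,w)$ put
\begin{gather*}
g=f_w,\qquad E=\nabla g-k_1g,\qquad M=k_2g-2g_w,\\
J[f]=gDq^2-Eq^2+Mq .
\end{gather*}

\begin{proposition}\label{P5}
The function $f$ is a conserved density of (\ref{L1}) if and only if, after adding a function of $t,x$ to it,
\begin{gather}\label{cond}
\nabla E+k_3g=0,\qquad E_w-\nabla M+k_4g=0,\qquad f_t+k_5g-M_w=0 .
\end{gather}
The potential equation is then $v_t=J[f]$, where $v_x=f$.
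\end{proposition}

\begin{proof}
Using $rDq^2=2Dq$, we find
\[
DJ[f]=g\,(D^2q^2+k_1Dq^2+k_2Dq)-q^2\nabla E+q(\nabla M-E_w)+M_w .
\]
Hence $D_tf-DJ[f]$ is a quadratic in $q$ whose coefficients are the left sides of (\ref{cond}). It is a total derivative exactly when it is a function of $t,x$.
\end{proof}

\section{The potentialisations of Cases I--IV}

We may replace $u$ by $u+\beta x/\alpha$ when $\alpha\neq0$, and rescale $t$. A linear $Q$ is removed by shifting $x$ and $u$ by multiples of $t$. These changes respect the Definition and lead to Table 1.

We call Case I with $Q''\ne0$ and Case III with $\alpha\neq0$ the {\it rigid} equations. Equation (IIa) covers Case II with $\lambda_2\neq0$. For $P=u_2^2$ it also covers Case I with $\alpha=0$ and $Q''=0$. The condition on $Q$ in Proposition \ref{P1} is never used, and $P(u_2)$ may be any function with $P''\ne0$. In all cases we write $F_{u_3}=-2r^{-3}$ and $q=1/r$.

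\begin{center}
{\bf Table 1}\\[2mm]
\begin{tabular}{l|l|l|l|l}
 & $F$ & $r$ & basis of $\g$ & $\phi_0$\\ \hline
rigid & & & $\p_u$ & $u_1$\\
(I) & $u_2^6/(u_1^3u_3^2)$ & $u_1u_3/u_2^2$ & $\p_u,\ u\p_u$ & $u_1/u_2$\\
(IIa) & $P(u_2)^3/u_3^2$ & $u_3/P$ & $\p_u,\ x\p_u$ & $u_2$\\
(IIb) & $u_2^3/u_3^2$ & $u_3/u_2$ & $\p_u,\ x\p_u,\ u\p_u$ & $r$\\
(III) & $1/u_3^2$ & $u_3$ & $\p_u,\ x\p_u,\ x^2\p_u$ & $r$\\
(IV) & $u_1/(b-S)^2$ & $S-b$ & $\p_u,\ u\p_u,\ u^2\p_u$ & $r$
\end{tabular}
\end{center}

\subsection{The quotients}

For (I) let $w=-u_1/u_2$, so that $w_x=r-1$. Since $F/u_1=q^2/w^2$, we have $w_t=w^2D(D-1/w)(q^2/w^2)$, that is,
\begin{gather}\label{wI}
w_t=D^2q^2+\frac3wDq^2-\frac6wDq+\frac3{w^2}q^2-\frac9{w^2}q+\frac6{w^2}.
\end{gather}
For $F=P^3/u_3^2$ let $y=u_2$ and $w=\int dy/P$, so that $w_x=r$. From $Pw_t=D^2(Pq^2)$ we get
\begin{gather}\label{wII}
w_t=D^2q^2+3P'Dq+P'^2+PP'',\qquad {}'=d/dy .
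\end{gather}
This includes (IIb), where $P=y$, and (III), where $P=1$.

For (IV) we use the auxiliary equation $S_t=(D^3+2SD+S_x)q^2$ of \cite{EE19}. The last three equations of Table 1 then have the level-zero quotient
\begin{gather}\label{L0}
r_t=D\Sigma,\qquad \Sigma=D^2q^2+\kappa_1Dq+\kappa_2q+\kappa_3q^2 .
\end{gather}
Here $(\kappa_1,\kappa_2,\kappa_3)$ is $(3,0,0)$ for (IIb), $(0,0,0)$ for (III) and $(0,3,2b)$ for (IV).

\begin{proposition}\label{P6}
For each equation in Table 1 and each closed $\phi$, we have $\phi_0\in\A(\phi)$. Hence the quotients are exactly the equations for the invariants of the subalgebras of $\g$.
\end{proposition}

\begin{proof}
By Proposition \ref{P2}, $\A(\phi)$ contains $r$, and hence also $D_tr$. This settles (IIb), (III) and (IV).

For (I) and (IIa), the coefficient of $q^2r_2$ in $D_tr=Dw_t$ is $6/w$ and $-3P'$, respectively. So $w\in\A(\phi)$ by Proposition \ref{P4}.

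In Case I, the term $Q$ adds $Q'(r-1)+u_1Q''$ to (\ref{wI}) if $\alpha\neq0$. If $\alpha=0$, it adds $Q'r+Q''$ to (\ref{wII}) with $P=y^2$. These terms contribute no $r_2$ to $D_tr$, so again $w\in\A(\phi)$. Then $D_tw\in\A(\phi)$, and Proposition \ref{P4} gives $Q'(u_1)\in\A(\phi)$. If $Q''\neq0$, it follows that $u_1\in\A(\phi)$.

In Case III with $\alpha\ne0$ we have $F=u_1^3q^2$ and $r=D(u_2/u_1^3)$. With $h=u_2/u_1$,
\[
D_tr=D^3q^2+3D^2(hq^2),\qquad Dh=u_1^2r+2h^2 .
\]
The coefficient of $q^3r_2$ in $D_tr$ is $-6h$. Hence $h$, and then $u_1^2$, lie in $\A(\phi)$.

The last statement follows from Proposition \ref{P3}, since $D_t$ preserves the invariants of any algebra of symmetries.
\end{proof}

\subsection{Densities of order zero for the equations of level zero and one}

Let $\Omega$ be the space of polynomials $\omega(x)$ of degree at most $1$ for (IIb), at most $2$ for (III), and $0$ for (IV).

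\begin{proposition}\label{P7}
The densities of order zero of (\ref{L0}) are
\begin{itemize}
\item $\omega r$ with $\omega\in\Omega$, for {\rm(IIb)};
\item $C_1q+\omega r$ with $\omega\in\Omega$, for {\rm(III)};
\item $C_1q+C_2r+C_3(xr+3tq)$ with $bC_3=0$, for {\rm(IV)}.
\end{itemize}
Here the $C_i$ are constants. Each density has the form $c(t)q+\omega(x) r$, and its flux is
\begin{gather}\label{flux0}
\sigma=\omega\Sigma-\omega_x(Dq^2+\kappa_1q)+\omega_{xx}q^2-c\left(2q^3q_2+\tfrac13\kappa_2q^3+\tfrac12\kappa_3q^4\right).
\end{gather}
\end{proposition}

\begin{proof}
For $f(t,x,r)$ put $z=q^2$ and $f_r=R(t,x,z)$. Then
\[
D_tf\sim f_t-(R_x+R_zz_1)\Sigma\sim\tfrac12R_{zz}z_1^3+\Big(\tfrac32R_{xz}-\frac{\kappa_1}{2q}R_z\Big)z_1^2+\cdots,
\]
where the omitted terms are at most linear in $z_1$. Hence $R_{zz}=0$, and then $R_{xz}=\kappa_1R_z=0$. So $f=c(t)q+\omega(t,x)r$ with $\kappa_1c=0$. With $\sigma$ as in (\ref{flux0}),
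\[
D_tf-D\sigma=\omega_tr+(c'+\kappa_1\omega_{xx}-\kappa_2\omega_x)q-(\omega_{xxx}+\kappa_3\omega_x)q^2 .
\]
All three coefficients must vanish, which gives the list.
\end{proof}

For a function $a(t,x,w)$ put $A=\nabla a_w-a_w^2$. Let $G_a$ denote the equation
\begin{gather}\label{Ga}
w_t=\Sigma+a_wDq^2-Aq^2+(\kappa_1a_w-2a_{ww})q,\qquad r=w_x-a .
\end{gather}
It has the form (\ref{L1}), and its right side is $\Sigma+J[a]$. The functions $a$ that we need are given in Table 2, where $x_0$ and $\mu\neq0$ are constants and
\begin{gather*}
\xi=x-x_0,\qquad \epsilon_\mu=\exp\big(\mu w-(2\mu^3-\kappa_1\mu^2)t\big),\\
\vartheta=\nu x-w/\nu+2t/\nu^3,\qquad \nu^2=-2b\neq0 .
\end{gather*}

\begin{center}
{\bf Table 2}\\[2mm]
\begin{tabular}{c|l|l|l}
row & equation & $a$ & further densities\\ \hline
1 & (IIb), (III) & $0$ & solutions of $\Psi_t+2\Psi_{www}=\kappa_1\Psi_{ww}$,\\
 & & & $\Psi=\Psi(t,w)$; for (IIb) also $x\epsilon_1$\\
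2 & (IIb), (III) & $-w/\xi$ & $w^2+2\kappa_1t$; for (III) also $\xi(w^3-12t)$\\
3 & (III) & $-\omega_0'w/\omega_0$, $\deg\omega_0=2$ & none\\
4 & (IIb), (III) & $\epsilon_\mu$ & $1/a$, for (III) only\\
5 & (IIb) & $\xi\epsilon_1$ & none\\
6 & (IV) & $0$ & $e^{\pm\vartheta}$ if $b\ne0$; none if $b=0$\\
7 & (IV), $b\neq0$ & $e^{\vartheta}$ & $1/a$\\
8 & (IV) & $b+w^2/2$ & $w$
\end{tabular}
\end{center}

\begin{proposition}\label{P8}
\begin{itemize}
\item[a)] The densities of order zero of (\ref{wI}) are spanned by $w$ and $1/w$.
\item[b)] For any $P$, those of (\ref{wII}) are $\Psi(t,y)+Cxy$, where $C$ is constant and
\begin{gather}\label{lin}
\Psi_t+2P^3\Psi_{yyy}+3P^2P'\Psi_{yy}=0 .
\end{gather}
\item[c)] For $a$ in Table 2, those of $G_a$ are spanned by the functions $f_\omega=\omega'w+\omega a$, $\omega\in\Omega$, and the entries of the last column.
\item[d)] For $a$ in Table 2, the substitution $r=w_x-a$ maps $G_a$ to (\ref{L0}). Any evolution equation with this property becomes $G_a$ after adding a function of $t,x$ to $w$.
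\end{itemize}
\end{proposition}

\begin{proof}
a) Here $\nabla=\p_x-\p_w$. With $\gamma=\nabla g$, the first two conditions (\ref{cond}) are
\[
\nabla\gamma=3\gamma/w,\qquad g_w=w\gamma_w+2\gamma .
\]
Applying $\nabla$ to the second gives $w\gamma_w=-3\gamma$. Hence $g_w=-\gamma$, so $g_x=0$ and $wg_{ww}=-3g_w$. Thus $f=c_1(t)w+c_2(t)/w$, and the third condition makes $c_1$ and $c_2$ constant.

b) Here $g=Pf_y$, and (\ref{cond}) becomes $f_{xxy}=0$, $f_{xyy}=0$ and (\ref{lin}) for $f$.

c) Since $E_w=\nabla g_w-a_{ww}g$, conditions (\ref{cond}) take the form
\begin{subequations}
\begin{gather}
\nabla E=(A-\kappa_3)g,\qquad\text{where } E=\nabla g-a_wg,\label{c1}\\
3E_w=\kappa_1E-\kappa_2g,\label{c2}\\
g_t+2g_{www}-\kappa_1g_{ww}=0 .\label{c3}
\end{gather}
\end{subequations}

\noindent\underline{Equations (IIb) and (III).} By (\ref{c2}), $E=H(t,x)e^{\kappa_1w/3}$. Then (\ref{c1}) reads
\[
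(H_x+\tfrac13\kappa_1aH)e^{\kappa_1w/3}=Ag .
\]
In rows 1, 2 and 4 we have $A=0$, so $H=H(t)$ and $\kappa_1aH=0$. In these rows we integrate $\nabla g-a_wg=E$ along characteristics. Below, $N$ is an arbitrary function and primes on $N$ refer to its second argument.

{\it Row 1.} We get $g=xE+N(t,w)$. Both $E$ and $N$ must solve (\ref{c3}).

{\it Row 2.} We get $g=\xi H/2+N(t,\xi w)/\xi$, and (\ref{c3}) becomes
\[
\xi H_t/2+N_t/\xi+2\xi^2N'''-\kappa_1\xi N''=0 .
\]
Since $\xi$ and $\xi w$ are independent and $\kappa_1H=0$, we obtain $H_t=N_t=N'''=\kappa_1N''=0$.

{\it Row 4.} Put $\eta=1/a$, so that $\nabla\eta=-\mu$. We get $\eta g=-H\eta^2/(2\mu)+N(t,\eta+\mu x)$, and (\ref{c3}) becomes
\[
N_t-H_t\eta^2/(2\mu)=2\mu^3\eta^3N'''+\kappa_1\mu^2\eta^2N'' .
\]
Again $H_t=N_t=N'''=\kappa_1N''=0$. The solution space has dimension four for (III) and two for (IIb), and it is spanned by the $w$-derivatives of the listed densities.

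{\it Row 3.} Here $A=-\omega_0''/\omega_0$, so $g=H_x/A$ is independent of $w$. By (\ref{c3}) it is independent of $t$. Then (\ref{c1}) is a linear second-order equation for $g(x)$, whose solutions are $\omega_0(\omega/\omega_0)'=\p_wf_\omega$.

{\it Row 5.} Here $A=\epsilon_1=e^{w+t}$. Writing $E=\omega(t,x)\epsilon_1$, we get $g=\omega_x+\omega a$. The definition of $E$ gives $\omega_{xx}=0$, and (\ref{c3}) gives $\omega_t=0$.

\smallskip
\noindent\underline{Equation (IV).} Now $g=-E_w$ and $E_x+(a+A-2b)E_w=0$.

{\it Rows 6 and 7.} Here $a+A=0$. If $b=0$, then $E_x=0$, so $E=g_x=0$ and $g=0$. If $b\ne0$, then $E=E(t,\vartheta)$, and the definition of $E$ becomes
\[
(\nu^2-a)E_{\vartheta\vartheta}+aE_\vartheta-\nu^2E=0 .
\]
A basis of solutions is $e^{\pm\vartheta}$ in row 6, and $e^\vartheta$, $e^{-\vartheta}-2/\nu^2$ in row 7. By (\ref{c3}), the coefficients are constant.

{\it Row 8.} Here $a+A=2b$, so $E_x=g_x=0$. Differentiating $E=ag_w-wg$ in $w$ gives $g_{ww}=0$. Then (\ref{c3}) gives $g_t=0$.

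\smallskip
d) The density $f_1=a$ satisfies (\ref{cond}), so $r_t=D(\Sigma+J[a])-DJ[a]=D\Sigma$. The difference $\delta$ of two right sides with this property satisfies $D\delta=a_w\delta$. By counting orders, $\delta=\delta(t,x)$. If $a_{ww}\ne0$, this forces $\delta=0$. Otherwise $a_w$ depends on $x$ only, and we subtract $\int_{t_0}^t\delta\,dt$ from $w$.
\end{proof}

\subsection{The complete list}

In Table 3 we put $W=u_1$ or $W=\xi u_1-u$, and $U=u_2-u_1/\xi$. The constants $C_i$ in a line are not all zero. The second line applies to (IIa), (IIb) and (III), each with its own $P$.

\begin{center}
{\bf Table 3}\\[2mm]
\begin{tabular}{l|l|l}
equation & $\rho_0$ & trivial densities $\tau_i$\\ \hline
(I) & $u_1/u_2$ & $u_2/u_1$\\
$u_t=P^3/u_3^2$ & $\Psi(t,u_2)$ solving (\ref{lin}), $\Psi_{yy}\neq0$ & $u_2,\ xu_2$\\
(IIb) & $\ln(u_2/W)-x\,DW/W$ & $DW/W$\\
(IIb) & $xu_3/u_2$ & $u_3/u_2$\\
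(III) & $C_1U^2+C_2\xi(U^3-12t)$ & $\xi U,\ U/\xi$\\
(III) & $1/u_3$ & $u_3,\ xu_3,\ x^2u_3$\\
(IV) & $u_2^2/u_1^2$ & $u_2/u_1$\\
(IV) & $C_1/(S-b)+C_2S+C_3(xS+3t/S)$, $bC_3=0$ & none
\end{tabular}
\end{center}

\begin{theorem}\label{T1}
Let $\rho$ be a nontrivial conserved density, of any order, of an equation in Table 1. We identify densities that differ by a non-zero constant factor, by a function of $t,x$, or by a symmetry generated by $\g$.
\begin{itemize}
\item[a)] For a rigid equation, $\rho$ gives no potentialisation of any order.
\item[b)] Otherwise, $\rho$ gives a first-order potentialisation if and only if
\[
\rho=\rho_0+\textstyle\sum_i c_i(t)\tau_i
\]
for a line of Table 3 and some functions $c_i(t)$.
\item[c)] It gives a zero-order potentialisation if and only if, in addition, all $c_i$ are constant. The potential equation is $v_t=J[\rho]$ if $\rho$ has order two, and is given by (\ref{flux0}) if $\rho$ has order three.
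\item[d)] The only potentialisation of order $p\geq2$ is the second-order one given by $\rho=\ln u_2$ for {\rm(IIb)}.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{P2}, $\rho$ has order at least two. By Proposition \ref{P6}, closed functions have order at most $\dim\g$. This proves a).

Suppose that $\rho$ is closed. It then belongs to a subalgebra $\h$ of dimension two or three. By Proposition \ref{P3}b), it is a density of order zero of the quotient plus $\sum c_i(t)Dh_i$. Each $Dh_i$ is itself a density of order zero of the quotient.

If $\dim\h=3$, the quotient is (\ref{L0}) and Proposition \ref{P7} applies. If $\dim\h=2$, Proposition \ref{P8} applies, because the quotients are the following.
\begin{itemize}
\item For (I) and (IIa), $\h=\g$, and the quotient is (\ref{wI}) or (\ref{wII}).
\item For (IIb), one possibility is $\h=\langle\p_u,x\p_u\rangle$, which gives (\ref{wII}), or equivalently row 1 with $w=\ln u_2-t$. Every other $\h$ is conjugate to $\langle\p_u,u\p_u\rangle$ or $\langle\xi\p_u,u\p_u\rangle$. Then $w=\ln(-u_2/W)-t$ gives row 4 with $\mu=1$, or row 5.
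\item For (III), the form $\omega_0\omega''-\omega_0'\omega'+\omega_0''\omega$ on quadratic polynomials is constant in $x$ and nondegenerate. So each $\h$ has an invariant $w=(\omega_0u_2-\omega_0'u_1+\omega_0''u)/\omega_0$ with $0\neq\omega_0\in\Omega$. This gives rows 1--3, according to the degree of $\omega_0$.
\item For (IV), $\h$ is conjugate to $\langle\p_u,u\p_u\rangle$, and $w=u_2/u_1$ gives row 8.
\end{itemize}

We now express the densities in terms of $u$. Those of row 3 are linear in $u_2$, so they are equivalent to densities of order at most one and are trivial. The others fill Table 3. Each $\tau_i$ is a total derivative. Each $\rho_0$ is nontrivial: either it is nonlinear in its highest derivative, or one uses $xu_3/u_2\sim-\ln u_2$ or $S\sim-\frac12u_2^2/u_1^2$. So the $Dh_i$ are combinations of the $\tau_i$. Conversely, each listed $\rho$ is conserved and is a function of $t$, $x$ and a closed function. This proves b).

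For c), choose the $h_i$ so that $\tau_i=Dh_i$. Modulo $\A(\rho)$, the flux of $\rho$ is $\sum c_i'h_i$. Its order is lower than that of $\rho$, so it lies in $\A(\rho)$ only if it is a function of $t,x$. Since the $\tau_i$ are linearly independent, this means that all $c_i'$ vanish.

For d), Proposition \ref{P2} forces $p=2$ and $\rho$ to have order two. Then $D\rho$ is closed of order three, so $\dim\g=3$ and $D\rho=k(t,x)r+l(t,x)$. Hence $\rho_{u_2}=k\,\p r/\p u_3$. For (III) and (IV) this makes $\rho$ linear in $u_2$, and therefore trivial.

For (IIb) we get $\rho=k\ln u_2+h$, with $h$ of order at most one and $k_x\ln u_2+Dh=l$. So $k_x=0$ and $h=h(t,x)$. Thus $\rho$ is closed, and (\ref{lin}) makes $k$ constant. Conversely, $\ln u_2$ is conserved and $D\ln u_2=r$ is closed.
\end{proof}

\noindent
{\bf Remarks:}
\begin{enumerate}
\item The densities $u_1/u_2$ and $u_2^2/u_1^2$, the $t$-independent densities $\Psi(u_2)$, and the potentialisation in d) were found in \cite{EE24}. Theorem \ref{T1} adds the remaining entries and proves that there are no others.
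\item Sixth-order integrating factors do give potentialisations. For (IV), formula (\ref{flux0}) yields
\[
\boxed{\ v_x=\frac1{S-b},\qquad v_t=-2v_x^3v_{xxx}-v_x^3-bv_x^4\ }
\]
For (III) it yields $v_x=1/u_3$ and $v_t=-2v_x^3v_{xxx}$, an equation reached in \cite{EE24} in two steps. Together with d), this shows that both bounds in Proposition \ref{P2} are attained for $n=3$.
\item The choice of density matters. For (III), $u_2^4$ gives only a first-order potentialisation, as stated in \cite{EE24}. The equivalent density $u_2^4-48tu_2$ solves (\ref{lin}) and gives one of order zero. By b) and c), every first-order potentialisation in the class can be lowered to order zero in this way.
\end{enumerate}

\section{The multi-potentialisations of Cases I--IV}

A {\it chain} is a finite sequence of equations, each of which is a potential equation of the preceding one. Any order is allowed at each step, and so are trivial densities. We identify equations related by a point transformation $w\mapsto h(t,x,w)$.

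\begin{theorem}\label{T2}
The chains that start from an equation of Table 1 contain exactly the following equations:
\begin{itemize}
\item[i)] the equation itself and its quotients by the subalgebras of $\g$;
\item[ii)] for {\rm(IIb)}, {\rm(III)} and {\rm(IV)}, the potential equations of (\ref{L0}) from Proposition \ref{P7}, and the equations $G_a$ of Table 2;
\item[iii)] the potential equations $v_t=J[f]$, $v_x=f$, where $f$ is a density from Proposition \ref{P8} for a level-one equation in i) or ii).
\end{itemize}
Each of them is reached in at most three steps. Only the initial equation is fully nonlinear. For a rigid equation the list consists of the equations for $u$ and $u_x$.
\end{theorem}

\begin{proof}
Every potentialisation is composed of moves of two kinds. A {\it descent} passes to a quotient. An {\it ascent} passes to the potential of a density of order zero, and it raises the level by one. In Steps 1--4 we show that the list is closed under both moves.

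\smallskip
\noindent\underline{Step 1: the initial equation and its quotients of level two.}
Descents are covered by Proposition \ref{P6}. The initial equation has no ascent, by Proposition \ref{P2}b).

For a quotient of level two, a point transformation gives $\h=\langle\p_u\rangle$. A density $f(t,x,u_1)$ is trivial for the initial equation, so $f=c(t)u_1$. Its flux $c'u+cF$ must not contain $u$. Hence $c$ is constant, and the ascent returns the initial equation.

\smallskip
\noindent\underline{Step 2: levels zero and one.}
A proper descent from level one can only give the equation for $r$. This is (\ref{L0}), or it does not exist, by Proposition \ref{P6}.

The ascents from (\ref{L0}) are $Z_x=cq+\omega r$. If $c\equiv0$, then $w=Z/\omega$ gives row 1, 2, 3 or 6, by Proposition \ref{P8}d). If $c\not\equiv0$, then (\ref{flux0}) reads
\[
Z_t=(2\omega q-2cq^3)q_2+2\omega q_1^2+\cdots,
\]
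where the omitted terms are at most linear in $q_1$. For $h(t,x,Z)$ this gives $D_th\sim6c\,h_Zq^2q_1^2+\cdots$, so there is no ascent. The ascents from the other equations of level one are those in iii).

\smallskip
\noindent\underline{Step 3: ascents from iii).}
For a function $h(t,x,v)$ we have
\[
D_th\sim h_t-q^2D(h_vg)-h_vEq^2+h_vMq .
\]
This is a quadratic in $q$ with coefficients depending on $t,x,v,w$. The coefficient of $q$ is $h_v(k_2g-3g_w)$. So an ascent requires $3g_w=k_2g$. By Proposition \ref{P8}, this leaves, up to a constant factor, only the following densities:
\begin{itemize}
\item $1/w$ for (I), and $(C_0+C_1x)y$ for (IIa);
\item for (IIb), $(C_0+C_1x)\epsilon_1$ in row 1, and $a$ in row 5 or in row 4 with $\mu=1$;
\item $f_\omega$ in rows 1--3 for (III), and $w$ in row 8 for (IV).
\end{itemize}
In each case the equation for $w$ is a quotient of the initial equation, and $f$ is a total derivative when written in terms of $u$. So the equation for $v$ is also such a quotient, and Step 1 applies.

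\smallskip
\noindent\underline{Step 4: descents from iii).}
A closed function of order two gives the equation for $r$. For (I) and (IIa), the coefficient argument in Proposition \ref{P6} shows that $w\in\A(\phi)$ for every closed $\phi$, so nothing new occurs. It remains to consider a closed $\phi(t,x,v,w)$ of order one, where $w$ satisfies $G_a$.

We have $D\phi=\phi_wr+(\nabla\phi+f\phi_v)$. By Proposition \ref{P4}, both coefficients are functions of $t,x,\phi$. After a point transformation, therefore,
\[
\phi=w+K(t,x,v),\qquad D\phi=r+\tilde a,\qquad \tilde a=a+K_x+K_vf,
\]
where $\tilde a$ is a function of $t,x,\phi$. If $K_v=0$, we recover $G_a$. Otherwise put $z=1/K_v$. The field $z\p_v-\p_w$ annihilates $\phi$, and hence $\tilde a$. This gives
\begin{gather}\label{z}
f_w+za_w+z_x+z_vf=0 .
\end{gather}
Differentiating in $v$, we also obtain
\begin{gather}\label{zv}
z_va_w+z_{xv}+z_{vv}f=0 .
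\end{gather}

{\it Let $z_v=0$.} By (\ref{z}), the function $Z=zw+v$, corrected by a function of $t,x$, satisfies $Z_x=z(t,x)r$. It is equivalent to $\phi$. Write its equation as $Z_t=G$. Then $DG=D_t(zr)$ does not contain $Z$ undifferentiated, so $G_Z$ is a function of $t$. Multiplying $Z$ by a suitable function of $t$ makes $G_Z=0$. Thus $Z$ is a potential for (\ref{L0}), which is in ii).

{\it Let $z_v\ne0$ and $z_{vv}=0$.} By (\ref{zv}), $a_{ww}=0$. By (\ref{z}), $g_w=-z_vg$, so $g$ is a non-constant exponential in $w$. Table 2 then forces $a=0$, and (\ref{zv}) gives $z_{xv}=0$. After rescaling $v$, it follows that $f$ is one of the functions $a_*$ in the third column of row 4, 5 or 7.

Write $\p_wa_*=\mu a_*$, with $\mu=-1/\nu$ in row 7. Then (\ref{z}) gives $z=-\mu(v-v_0(t))$. Up to a function of $t,x$, we get
\begin{gather}\label{down}
\phi=w-\mu^{-1}\ln(v-v_0),\qquad D\phi=r-\mu^{-1}a_*(t,x,\phi).
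\end{gather}
A constant shift of $\phi$ removes the factor $-\mu^{-1}$. By Proposition \ref{P8}d), the quotient is $G_{a_*}$.

{\it Let $z_{vv}\ne0$.} By (\ref{zv}), $f$ is an affine function of $a_w$, so $a_{ww}\neq0$. In row 8 this means that $f$ is a multiple of $w$. The equation for $v$ is then a quotient of the initial one, and Step 1 applies.

In rows 4, 5 and 7 it means that $f=a$, after rescaling $v$. Let $a_w=\mu a$, and put $\tilde w=w-v$ and $V=e^{-\mu v}$. Then
\[
\tilde w_x=r,\qquad \tilde w_t=\Sigma,\qquad V_x=-\mu\,a(t,x,\tilde w).
\]
Moreover $J[a]$ is $a$ times a function of $x,q,q_1$, so $V_t=-\mu VJ[a]$ depends only on $t$, $x$, $\tilde w$ and its derivatives. Our equation is therefore point-equivalent to a potential equation of row 1 or 6. For these rows $a=0$, and the previous two cases apply.

\smallskip
\noindent\underline{Step 5: every listed equation occurs.}
Each proper quotient in i) has a density of order zero. Written in terms of $u$, this density gives the quotient by a first-order potentialisation. Each ascent from such a quotient is a zero-order potentialisation of the initial equation. So all these equations are reached in one step. They include rows 1, 2, 3, 6 and 8, whose potential equations therefore need at most two steps.

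Among the latter are the equations with $v_x=a_*$ over row 1 or 6. They admit the symmetry $v\p_v$, so the function (\ref{down}) with $v_0=0$ is closed. The densities of $G_{a_*}$ now give both $G_{a_*}$ and its potential equations in one further step.

Finally, all equations in the list except the initial one have level at most two, so they are quasilinear.
\end{proof}

Diagram 1 shows a three-step chain for Case IV with $b\neq0$. Its last step uses the density $1/a$ of row 7.

\[
\xymatrix@R=7mm{
\mbox{\bf Diagram 1}\\
\boxed{u_t=u_x/(b-S)^2}\ar[d]_{\mbox{\small zero-order}\ }^{\ w_x=S-b}\\
\boxed{w_t=D^2(w_x^{-2})+3w_x^{-1}+2bw_x^{-2}}\ar[d]_{\mbox{\small zero-order}\ }^{\ v_x=e^{\vartheta}}\\
\boxed{v_t=J[e^{\vartheta}]}\ar[d]_{\mbox{\small zero-order}\ }^{\ V_x=v/v_x}\\
\boxed{\mbox{potential equation of row 7}}
}
\]

\section{Concluding remarks}

Theorems \ref{T1} and \ref{T2} complete the classification begun in \cite{EE24}. The equations for $u_x$, and for $u_{xx}$ in Case II, whose potentialisations were also asked for in \cite{EE22}, are quotients. All their potential equations are therefore contained in Theorem \ref{T2}.

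The classification is finite because the separant is carried unchanged along a chain. This bounds the order of a useful density before any conservation law is computed. The same argument applies to every fully-nonlinear equation, including those of \cite{EE25}.

As in \cite{EE24}, a potentialisation here leaves $x$ and $t$ unchanged, so hodograph transformations are not part of the classification. We have not listed the conservation laws that give no potentialisation. We also do not know whether the bound on $p$ in Proposition \ref{P2} is attained for $n>3$.

\end{document}
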